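# Multifractality at Anderson Transitions: Beyond Four Loops, in the Bulk and at the Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multifractal spectra of Anderson transitions in $2+\epsilon$ dimensions are calculated by expanding the $\sigma$-model around a geodesic of its target space. The first two orders of this expansion are found in closed form for a general symmetric space, and each of them sums infinitely many loops. We obtain the singularity spectrum at fixed $\alpha$, the five-loop deviation from parabolicity, and the surface exponents of the orthogonal and unitary classes through four loops. We also correct the commonly quoted four-loop bulk exponent of the orthogonal class.

## 1. Introduction

At an Anderson transition [1], the moments of the local density of states (LDOS) scale with the system size as $\langle\nu^q\rangle\sim L^{-\Delta_q}$. The exponents $\Delta_q$, or equivalently the singularity spectrum $f(\alpha)$, characterize the critical point; see the review [2]. For short-range models, the controlled analytical approach is the expansion in $d=2+\epsilon$ dimensions. Its highest known order is due to Wegner [3]. For the orthogonal and unitary classes it is quoted in Ref. [2] as

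$$\Delta_q^{(O)}=-\epsilon u+\tfrac14\zeta(3)\,u(u+1)\,\epsilon^4+O(\epsilon^5),\qquad 
\Delta_q^{(U)}=-bu-\tfrac38\zeta(3)\,u^2\epsilon^2+O(\epsilon^{5/2}),\tag{1}$$

where $u=q(q-1)$ and $b=(\epsilon/2)^{1/2}$. The symmetry $\Delta_q=\Delta_{1-q}$ [4] allows one to write $\Delta_q=\sum_{r\ge1}\delta_r u^r$.

The five-loop renormalization of the O($N$) $\sigma$-model was achieved only recently [5], and it does not cover the target spaces of localization theory. Less is known at a boundary. Surface multifractality was introduced at one loop [6], and two-loop results exist for the O($N$) model [7] and for class C [8].

In this article we go beyond these results in four directions.

First, we find $f(\alpha)$ at fixed $\alpha$. Equation (1) is insufficient for this purpose: fixed $\alpha\ne d$ corresponds to $q\sim1/\epsilon$ in the orthogonal class, and then every even loop order contributes a term of order unity. With $v=(d-\alpha)/2$, the result is

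$$f^{(O)}(\alpha)=d-\frac{(\alpha-d-\epsilon)^2}{4\epsilon}+2F_\epsilon(v)+O(\epsilon^2),\tag{2}$$

$$f^{(U)}(\alpha)=d-\frac{(\alpha-d-b)^2}{4b}+4F(v)-F(2v)+b\,H(2v)+O(\epsilon).\tag{3}$$

Here

$$F(\mu)=\sum_{l\ge1}\Big[\sqrt{l^2+\mu^2}-l-\frac{\mu^2}{2l}\Big],\qquad H(\mu)=\mu F'(\mu)-F(\mu),\tag{4}$$

and $F_\epsilon$ is the analog of $F$ on the sphere $S^{1+\epsilon}$, Eq. (12).

Second, we obtain the whole deviation from parabolicity at five loops:

$$\delta_2^{(O)}=\tfrac14\epsilon^4\big[\zeta(3)-\tfrac34\zeta(4)\epsilon+O(\epsilon^2)\big],\qquad
\delta_2^{(U)}=-\tfrac38\zeta(3)\epsilon^2\big[1-2\sqrt{2\epsilon}+O(\epsilon)\big].\tag{5}$$

The same formulas give the two leading orders of every $\delta_r$ with $r\ge2$. They also cover other symmetry classes and the generalized multifractal exponents of Ref. [4].

Third, we determine the surface exponents completely through four loops:

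$$\Delta_q^{{\rm s}(O)}=-2\epsilon u+\zeta(3)\,u\big(2u+\tfrac72\big)\epsilon^4+O(\epsilon^5),\tag{6}$$

$$\Delta_q^{{\rm s}(U)}=-2b\Big(1+\frac{\pi^2}{6}\epsilon\Big)u-3\zeta(3)\,u^2\epsilon^2+O(\epsilon^{5/2}).\tag{7}$$

Fourth, we show that the orthogonal formula in Eq. (1) omits the four-loop shift of the fixed point. It should read

$$\Delta_q^{(O)}=q(1-q)\epsilon+\tfrac14\zeta(3)\,q(q-1)(q^2-q+4)\,\epsilon^4+O(\epsilon^5).\tag{8}$$

The general strategy comes from the large-charge expansion of conformal field theories [9,10]; see Ref. [11] for the O($N$) model at large $N$. Saddle points of the localization $\sigma$-model were used earlier to describe anomalously localized states and parabolic multifractality [12]. The two-loop free energy of the O($N$) model with a chemical potential is known in infinite volume [13]. The new ingredient here is the exact two-loop energy in finite volume, with or without a boundary, for a general symmetric space.

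All our statements concern the perturbation series of the $\sigma$-model and thus have the same status as Eq. (1). The five-loop term of the parabolic coefficient $\delta_1$ is not determined.

## 2. Field-theoretical description

### 2.1. Target spaces and scaling operators

We use bosonic replicas. The field $\phi$ takes values in a non-compact symmetric space $G/K$ of rank $n\to0$, and the action is $(2g)^{-1}\int d^dx\,|\nabla\phi|^2$. Let $\mathfrak p$ be the tangent space and $\mathfrak a\subset\mathfrak p$ a maximal abelian subspace. Denote the positive roots by $a$ and their multiplicities by $m_a$, and let $\rho=\frac12\sum m_a a$. All root systems below are reduced.

We define $\kappa$, $\kappa_a$ and $\kappa_2$ by

$$\sum_a m_a\,a(v)^2=\kappa v^2,\qquad \kappa_a=\kappa+(2-m_a)|a|^2,\qquad \sum_a m_a\kappa_a\,a(v)^2=\kappa_2v^2,\tag{9}$$

for $v\in\mathfrak a$. The Ricci tensor equals $-\kappa$ times the metric.

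Four non-chiral classes have a perturbative transition in $2+\epsilon$ dimensions. Their roots are $e_i\pm e_j$, with multiplicity $m_o$, and $2e_i$, with multiplicity $m_l$ [4]. At $n=0$ one has $\rho_j=m_l-jm_o$ and the following values.

| Class | $m_o$ | $m_l$ | $\kappa$ | $\kappa_o$ | $\kappa_l$ | $\kappa_2$ |
|---|---|---|---|---|---|---|
| AI (orthogonal) | 1 | 0 | −2 | 0 | – | 0 |
| A (unitary) | 2 | 1 | 0 | 0 | 4 | 16 |
| C | 4 | 1 | −4 | −8 | 0 | 64 |
| CI | 2 | 0 | −4 | −4 | – | 16 |

The gradientless scaling operators are the plane waves $e^{\lambda\cdot h}$, where $h\in\mathfrak a$ is the Iwasawa coordinate. Their Laplacian eigenvalue is $p^2-\rho^2$, with $p=\lambda-\rho$. At each loop order, their dimension $x_\lambda$ is a Weyl-invariant polynomial in $p$ [4]. The $q$-th LDOS moment corresponds to $p_1=2q+\rho_1$ and $p_j=\rho_j$ for $j>1$. In the Wigner-Dyson classes $\rho_1=-1$ and $x_\lambda=\Delta_q$.

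### 2.2. Mapping to a cylinder: Geodesic saddle point

In dimensional regularization, the trace of the stress tensor contains three kinds of terms: the $\beta$-function times the Lagrangian, field-independent terms, and possibly the divergence of a current $V_i\nabla\phi^i$ (cf. Ref. [14]). The one-form $V$ would have to be invariant under all isometries. This is impossible, because a symmetric space has an inversion at each point. Likewise, the only invariant boundary operator of dimension at most one is the identity.

At a zero of the $\beta$-function the theory is therefore conformally invariant, order by order in perturbation theory. This argument holds identically in $n$. The dimension $x_\lambda$ is then an energy on the cylinder $\mathbb R\times S^{d-1}$, and the surface dimension is an energy on the half-cylinder with Neumann boundary conditions. We normalize the volume of the unit sphere to one, so that the bare coupling is $y_0=g/|S^{d-1}|$.

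Fix $\phi$ at the two ends of a cylinder of large length $L_\tau$, at points separated by the geodesic $e^{\tau v}$, with $v$ in the positive Weyl chamber. The amplitude is $e^{-L_\tau W(v)}$. Projection on the plane wave gives

$$x_\lambda=\underset{v}{\rm ext}\,[\,W(v)-\lambda\cdot v\,]+{\rm const},\tag{10}$$

where the constant is fixed by $x_0=0$. We drop $v$-independent terms from now on.

The loop expansion at fixed $v$ has the form $W=v^2/2y_0+W_1+W_2+\dots$, with $W_k\propto y_0^{k-1}$. Hence $x_\lambda$ is an expansion in the coupling $y$ at fixed $yp$. Compare this with ordinary perturbation theory at fixed $p$. The $k$-loop polynomial has degree at most $k$ for $k\ge2$, and its terms of degrees $k$ and $k-1$ are determined by $W_1$ and $W_2$. Since we are computing polynomials, the result for generic $v$ extends to all $p$.

## 3. Fluctuations around the geodesic

### 3.1. One loop

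Write $\phi=e^{\tau v}e^{\xi}K$ with $\xi\in\mathfrak p$, and let $\mathcal A=({\rm ad}\,\xi)^2$. Up to a total derivative and terms of fifth order in $\xi$,

$$2y_0\mathcal L=v^2+|\nabla\xi|^2+\langle v,\mathcal Av\rangle+\tfrac43\langle\mathcal Av,\dot\xi\rangle+\tfrac13|\mathcal Av|^2+\tfrac13\langle\nabla\xi,\mathcal A\nabla\xi\rangle .\tag{11}$$

A direction belonging to the root $a$ has mass $\mu=a(v)$, while $\mathfrak a$ remains massless. The mode frequencies are $E_l=(\omega_l^2+\mu^2)^{1/2}$, with $\omega_l^2=l(l+\epsilon)$. Their degeneracies are $n_l=(2l+\epsilon)\Gamma(l+\epsilon)/[\Gamma(1+\epsilon)\,l!]$. Summing the zero-point energies gives

$$W_1=\rho\cdot v+\tfrac12\kappa T_\infty v^2+\sum_a m_aF_\epsilon(a(v)),\qquad
F_\epsilon(\mu)=\tfrac12\sum_{l\ge1}n_l\Big[E_l-\omega_l-\frac{\mu^2}{2\omega_l}\Big].\tag{12}$$

The term $\rho\cdot v$ comes from $l=0$. The constant is $T_\infty=\sum_{l\ge1}n_l/2\omega_l=-1/\epsilon+O(\epsilon^2)$. This follows from $\omega_l^2=(l+\epsilon/2)^2-\epsilon^2/4$ and from the binomial series for $(1-z)^{-\epsilon}$, continued from $\epsilon<0$.

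For $|\mu|<1$,

$$F_\epsilon=\sum_{r\ge2}\binom{1/2}{r}Z_{2r-1}\mu^{2r},\qquad
Z_k=\zeta(k)+\frac\epsilon2\Big[\zeta(k+1)-\sum_{j=2}^{k-1}\zeta(j)\zeta(k+1-j)\Big]+O(\epsilon^2).\tag{13}$$

Here we used $n_l/2\simeq1+\epsilon\,(1/2l+\sum_{j<l}1/j)$ and Euler's formula for harmonic sums. In particular, $Z_3=\zeta(3)-\frac34\zeta(4)\epsilon$ and $Z_5=\zeta(5)-[\frac54\zeta(6)+\frac12\zeta(3)^2]\epsilon$.

### 3.2. Two loops: Reduction to triples of roots

Choose orthonormal vectors $X_i$ in the positive root spaces and set $\mathsf e_i=(X_i-\theta X_i)/\sqrt2$, where $\theta$ is the Cartan involution. Together with an orthonormal basis of $\mathfrak a$, these form a basis of $\mathfrak p$. The component $\xi_i$ has the propagator $y_0G_i$. We write $T_i=G_i(x,x)$ and $k_{ij}=|[\mathsf e_i,\mathsf e_j]|^2$.

The vertices are organized by *triples*, which are of two kinds.

(i) Take $X_1,X_2,X_3$ such that the third root is the sum of the first two. Reverse the sign of the third mass, so that $\mu_1+\mu_2+\mu_3=0$. Let $\eta=\langle[X_1,X_2],X_3\rangle/\sqrt2$, and assign the weight $w=\eta^2$. Such a triple contributes $\eta\sum_{\rm cyc}(\mu_1-\mu_2)\xi_1\xi_2\mathsf e_3$ to $\mathcal Av$. It contributes $w$ to each of $k_{12}$, $k_{23}$, $k_{31}$.

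(ii) Each $\mathsf e_i$ with root $a$ couples to $\mathfrak a$ through the term $\mu\,[\xi_i^2a-a(\xi_{\mathfrak a})\xi_i\mathsf e_i]$ in $\mathcal Av$. Contractions between two such factors equal those of a triple with masses $(\mu,-\mu,0)$ and weight $w=|a|^2/2$.

We need three sum rules, with $\sum'$ running over the triples of both kinds:

$$\sum_{ij}k_{ij}\psi_{ij}=2\sum{}'w\sum_{\rm cyc}\psi_{12}+\sum_am_a(\kappa-\kappa_a)\psi_{aa},\tag{14}$$

$$\sum{}'w\sum_{i=1}^3\varphi(\mu_i)=\tfrac12\sum_am_a\kappa_a\,\varphi(a(v)),\tag{15}$$

$$\Big|\sum_am_aU_a\,a\Big|^2=-4\sum{}'w\sum_{\rm cyc}U_1U_2+\sum_am_a(\kappa-\kappa_a)U_a^2 .\tag{16}$$

Here $\psi$ is any symmetric function of two masses, even in each. The function $\varphi$ is even with $\varphi(0)=0$, and $U$ is odd in the mass.

Equation (14) holds because $k_{ij}=|a|^2$ for two different vectors of the same root space, and because $k_{ij}$ summed over $j$ in $\mathfrak a$ also gives $|a|^2$. Equation (15) then follows from $\sum_jk_{ij}=\kappa$.

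To prove Eq. (16), take the trace of $[{\rm ad}X_i,({\rm ad}X_i)^\dagger]={\rm ad}\,a$ over the root space of $a'\ne a$, and sum over the $X_i$ with root $a$. This gives $m_am_{a'}\,a\cdot a'=2w(a,-a')-2w(a,a')$, where $w(a,\pm a')$ is the total weight of the triples containing $a$ and $\pm a'$. These are the off-diagonal terms of Eq. (16). The triples of kind (ii) supply the diagonal ones.

We can now evaluate the diagrams, denoting the average over the sphere by a bar. In dimensional regularization $\delta(0)=0$, so that $\langle|\nabla\xi_i|^2\rangle=y_0(\frac12\nabla^2T_i-\mu_i^2T_i)$. The two quartic vertices give

$$\frac{y_0}6\,\overline{\Big|\sum_am_a\,a(v)T_a\,a\Big|^2+\sum{}'w\sum_{\rm cyc}(\mu_1-\mu_2)^2T_1T_2-\sum_{ij}k_{ij}\big(\mu_j^2T_iT_j+\tfrac34\nabla T_i\cdot\nabla T_j\big)} .$$

After integration by parts in $\tau$, the cubic vertex of a triple becomes $(2\eta/y_0)\,\xi_3(\mu_2\dot\xi_1\xi_2-\mu_1\xi_1\dot\xi_2)$. Self-contractions of the cubic vertex are total $\tau$-derivatives. For three frequencies summing to zero, one has $(\mu_2\Omega_1-\mu_1\Omega_2)^2=-\sum_{\rm cyc}\mu_3^2\Omega_1\Omega_2$. The sunset diagram is therefore $-2y_0wS_{\tau\tau}$, where

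$$S_{\gamma\delta}=\sum_{\rm cyc}\mu_3^2\;\overline{\int G_3\,\partial_\gamma G_1\,\partial_\delta G_2}.$$

Using Eq. (14), and Eq. (16) with $U=\mu T$, we arrive at

$$W_2=-y_0\sum{}'w\,(\Pi+2S_{\tau\tau})-\frac{y_0}8\sum_{ij}k_{ij}\,\overline{\nabla T_i\cdot\nabla T_j},\qquad \Pi=\sum_{\rm cyc}\mu_1\mu_2\overline{T_1T_2}.\tag{17}$$

The gradient term is present only if there is a boundary.

### 3.3. Sunset diagram: A contour integral

Integration by parts, together with $\sum\mu_i=0$, gives ${\rm tr}\,S=-\Pi$. Consequently

$$\Pi+2S_{\tau\tau}=\frac\epsilon d\,\Pi+Q,\qquad Q=2S_{\tau\tau}-\frac2d\,{\rm tr}\,S .\tag{18}$$

The only non-integrable term in the integrand of $Q$ is a traceless tensor in the separation of the two points, and its angular average vanishes. Hence $Q$ has no pole. Its limit at $\epsilon\to0$ is the two-dimensional integral with a small disk around the source removed.

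In two dimensions, set $z=\tau+i\sigma$, with the measure $d\tau\,d\sigma/2\pi$. Away from the source we have $4\bar\partial\partial G_i=\mu_i^2G_i$. The integrand is then a total derivative:

$$\sum_{\rm cyc}\mu_3^2\,G_3\,\partial G_1\,\partial G_2=4\bar\partial\,(\partial G_1\,\partial G_2\,\partial G_3).\tag{19}$$

It follows that $Q=-8\,{\rm Re}\,\langle z\,\partial G_1\partial G_2\partial G_3\rangle$, where the brackets denote the average over a vanishing circle.

Near the source, $\partial G_i=-1/2z+c_i+2s_iz+\dots$. The omitted terms are proportional to $\bar z$ or are of higher order, and they do not contribute. Thus

$$Q=-4\,{\rm Re}\Big[\sum_is_i-\sum_{\rm cyc}c_1c_2\Big].\tag{20}$$

On the cylinder $G=\sum_{l\in\mathbb Z}e^{il\sigma-E_l|\tau|}/2E_l$, so $c_i=0$. To find $s$, apply $\partial_\tau^2-\partial_\sigma^2$ to the difference of the massive and massless propagators, at $\sigma=0$ and $\tau\to0$. The mode sum gives $\sum_l(E_l-|l|)^2/2E_l-\mu^2$. The short-distance expansion gives $8[s(\mu)-s(0)]-\mu^2/2$, where the last term comes from $-\frac14\mu^2|z|^2\ln|z|$. Therefore

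$$8[s(\mu)-s(0)]=\frac{|\mu|}2-\frac{\mu^2}2+\sum_{l\ge1}\frac{(E_l-l)^2}{E_l}.\tag{21}$$

For the other term of Eq. (18), write $T=T_\infty+\tilde T$, with $\tilde T=1/2|\mu|+\sum_{l\ge1}(1/E_l-1/l)+O(\epsilon)$. Then

$$\frac\epsilon d\,\Pi=\sum_i\mu_i^2\Big[-\frac1{2d\epsilon}+\frac12\tilde T_i\Big]+O(\epsilon).\tag{22}$$

The terms proportional to $|\mu|$ cancel between $Q$ and Eq. (22), as the Weyl symmetry requires. The remaining sums combine into the function $H$ of Eq. (4). With the help of Eq. (15), we obtain

$$W_2=-\frac{y_0}2\sum_am_a\kappa_a\Big[\Big(\frac38-\frac1{4\epsilon}\Big)a(v)^2+H(a(v))\Big]+O(\epsilon y_0).\tag{23}$$

### 3.4. Renormalization and the general result

The poles in Eqs. (12) and (23) are removed by the minimal subtraction $1/y_0=1/y+\kappa/\epsilon-\kappa_2y/4\epsilon$. The corresponding flow equation is

$$-\frac{dy}{d\ln L}=\epsilon y+\kappa y^2-\tfrac12\kappa_2y^3+\dots\tag{24}$$

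At the fixed point $\epsilon=O(y)$, and we find

$$W=\frac{v^2}{2Y}+\rho\cdot v+\Phi(v)+O(Y^2),\qquad \frac1Y=\frac1y-\frac38\kappa_2y,\tag{25}$$

$$\Phi(v)=\sum_am_a\Big[F_\epsilon(a(v))-\tfrac12Y\kappa_aH(a(v))\Big].\tag{26}$$

The Legendre transformation (10) now yields the generalized multifractal spectrum at fixed $Yp$:

$$x_\lambda=-\frac Y2(p^2-\rho^2)+\Phi(Yp)-\frac Y2|\nabla\Phi(Yp)|^2+O(Y^2).\tag{27}$$

The O($N$) model provides a test. It has a single root, with $|a|=1$, $m=N-2$, $\kappa_a=2$ and $y=-t$. For the rank-$J$ tensor operator, $p^2-\rho^2=\mathcal C=J(J+N-2)$.

Equation (24) is then the standard two-loop $\beta$-function. Equation (25) gives the known three-loop dimension $\frac12\mathcal Ct\,[1+\frac34(N-2)t^2]$ [15]. With $\epsilon=(N-2)t+\dots$, Eq. (26) predicts the coefficient of $\mathcal C^2$ to be

$$-\tfrac18(N-2)\zeta(3)\,t^4+(N-2)\Big[\frac{(N-2)\pi^4}{960}-\frac38\zeta(3)\Big]t^5 .$$

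This coincides with the five-loop diagrammatic result, Eq. (4.3) of Ref. [5], whose coupling is $t/2$. No input from that work was used above.

## 4. Bulk multifractality

### 4.1. Singularity spectrum at fixed $\alpha$

The four-loop $\beta$-functions are known [16]. In the notation of Ref. [2], $t=y$ in the orthogonal class and $t=2y$ in the unitary class, and the fixed points are

$$t_*^{(O)}=\tfrac12\epsilon-\tfrac38\zeta(3)\epsilon^4+O(\epsilon^5),\qquad t_*^{(U)}=b-\tfrac32b^3+O(b^5).\tag{28}$$

Equation (25) then gives $2Y=\epsilon+O(\epsilon^4)$ and $2Y=b+O(b^4)$, respectively.

For LDOS moments, only $\mu=Yp_1$ is of order unity. The roots $e_1\pm e_j$ have total multiplicity $2(n-1)m_o\to-2m_o$, and their dependence on $v_j=O(Y)$ enters only at order $Y^2$. Hence $\Phi$ reduces to

$$\Phi^{(O)}(\mu)=-2F_\epsilon(\mu),\qquad \Phi^{(U)}(\mu)=F(2\mu)-4F(\mu)-bH(2\mu).\tag{29}$$

Explicitly,

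$$\Delta_q^{(O)}=-\epsilon u-2F_\epsilon(\mu)-\epsilon F'(\mu)^2+O(\epsilon^2),\qquad \mu=\epsilon\,(q-\tfrac12),\tag{30}$$

$$\Delta_q^{(U)}=-bu+\Phi^{(U)}(\mu)-b\,[F'(2\mu)-2F'(\mu)]^2+O(\epsilon),\qquad \mu=b\,(q-\tfrac12).\tag{31}$$

The singularity spectrum is the Legendre transform of $\tau_q=d(q-1)+\Delta_q$, and this transformation undoes Eq. (10). Indeed, to our accuracy,

$$\Delta_q=\underset v{\rm ext}\Big[\frac{v^2}{2Y}-(2q-1)v+\Phi(v)\Big]+\frac Y2 .$$

It follows that $\alpha=\tau_q'=d-2v$ and

$$f(\alpha)=q\alpha-\tau_q=d-\frac{(\alpha-d-2Y)^2}{8Y}-\Phi(v).$$

This establishes Eqs. (2) and (3). Since $\Phi$ is even, both satisfy $f(2d-\alpha)=f(\alpha)+d-\alpha$. They describe the ensemble-averaged spectrum throughout $0<\alpha<2d$, including the rare events with $f<0$.

### 4.2. Deviations from parabolicity

The five-loop polynomial is even and of degree at most five, so it is at most quadratic in $u$. Its entire non-parabolic part is therefore fixed by Eq. (26). For all four classes, with $u=q(q+\rho_1)$, the coefficient of $u^2$ is

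$$\delta_2=-2Y^4\Big[(16m_l-2m_o)Z_3-\tfrac32\zeta(3)\,Y\,(16m_l\kappa_l-2m_o\kappa_o)\Big]+O(Y^6).\tag{32}$$

For classes AI and A this gives Eq. (5), whose leading terms reproduce those of Eq. (1).

For classes C and CI, Eq. (24) gives $Y=\epsilon/4-\kappa_2\epsilon^2/128+\dots$, so that

$$\delta_2^{\rm C}=-\frac{\epsilon^4}{16}\Big[\zeta(3)-\big(11\zeta(3)+\tfrac34\zeta(4)\big)\epsilon\Big],\qquad
\delta_2^{\rm CI}=\frac{\epsilon^4}{32}\Big[\zeta(3)-\big(\tfrac12\zeta(3)+\tfrac34\zeta(4)\big)\epsilon\Big],$$

up to $O(\epsilon^6)$.

Higher coefficients follow by expanding Eqs. (30) and (31). For example, the six- and seven-loop terms of $\delta_3$ are

$$\delta_3^{(O)}=-\frac{\epsilon^6}8\Big[\zeta(5)-\big(\tfrac54\zeta(6)-\tfrac32\zeta(3)^2\big)\epsilon\Big],\qquad
\delta_3^{(U)}=b^6\Big[\tfrac{15}4\zeta(5)-\big(20\zeta(5)+9\zeta(3)^2\big)b\Big].$$

## 5. Surface multifractality

### 5.1. Energy on the half-cylinder

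On the hemisphere the coupling is $2y_0$. The degeneracies are $\Gamma(l+1+\epsilon)/[\Gamma(1+\epsilon)\,l!]=n_l/2+\epsilon/2l+O(\epsilon^2)$ for $l\ge1$. The one-loop result (12) thus holds with

$$T_\infty^{\rm s}=-\frac1{2\epsilon}+\frac\epsilon4\zeta(2),\qquad Z_k^{\rm s}=\frac12Z_k+\frac\epsilon4\zeta(k+1).\tag{33}$$

We denote the resulting function by $F^{\rm s}_\epsilon$.

At two loops we use Eq. (17) with $y_0\to2y_0$. In two dimensions the geometry is the strip $0<\sigma<\pi$, with the measure $d\tau\,d\sigma/\pi$. The propagator is half the sum of the cylinder propagator and its mirror image. The edges do not contribute to the contour integral for $Q$, because $\partial G_i$ is real there.

Equation (20) therefore acquires an overall factor $1/4$, and the image adds terms to $s_i$ and $c_i$. For a source at $\sigma$, these are

$$8s^{\rm im}=[(\mu^2-2\partial_\sigma^2)G](0,2\sigma),\qquad c=-\tfrac i2\,\partial_\sigma T,\qquad \partial_\sigma T=-\sum_{l\ge1}\frac l{E_l}\sin2l\sigma .$$

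The $1/\sigma^2$ singularities of $s^{\rm im}$ and $c_1c_2$ cancel in Eq. (20).

The mass-dependent part of $\overline{8s^{\rm im}}$ is $|\mu|/2$. Its contribution cancels that of the extra term in $\overline{\tilde T^{\rm s}}=\frac12\tilde T+1/4|\mu|$. We obtain

$$(\Pi+2S_{\tau\tau})^{\rm s}=\tfrac14(\Pi+2S_{\tau\tau})^{\rm bulk}-\tfrac14\sum_{\rm cyc}\overline{\partial_\sigma T_1\,\partial_\sigma T_2}.$$

By Eq. (14), the last term cancels the sum over triples in the gradient term of Eq. (17). Only the single-root term survives. The mass-dependent part of $\overline{(\partial_\sigma T)^2}$ is $-\frac12\sum_{l\ge1}\mu^2/E_l^2$, so that

$$W_2^{\rm s}=\tfrac12W_2+\frac{y_0}8\sum_am_a(\kappa-\kappa_a)\sum_{l\ge1}\frac{a(v)^2}{l^2+a(v)^2}.\tag{34}$$

The bulk counterterms remove all poles. The coefficient of $v^2/2$ becomes

$$\frac1{Y_{\rm s}}=\frac1{2Y}+\frac{\zeta(2)}4\big[\kappa(\epsilon+\kappa Y)-\kappa_2Y\big].$$

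At the fixed point, $\epsilon+\kappa Y=O(Y^2)$. Hence Eq. (27) holds at the surface with the replacements

$$Y\to Y_{\rm s}=2Y\big[1+\tfrac12\zeta(2)\kappa_2Y^2+O(Y^3)\big],\tag{35}$$

$$\Phi\to\Phi^{\rm s}=\sum_am_a\Big[F_\epsilon^{\rm s}(\mu)-\tfrac14Y\kappa_aH(\mu)-\tfrac18Y(\kappa-\kappa_a)\sum_{l\ge1}\frac{\mu^4}{l^2(l^2+\mu^2)}\Big]_{\mu=a(v)}.\tag{36}$$

Equation (35) shows that the familiar factor of two between surface and bulk exponents is first modified at three loops. For the O($N$) model it gives the ratio $2[1+\zeta(2)\epsilon^2/(N-2)]$.

This ratio can be compared with the $1/N$ expansion. The surface dimension of the order parameter is [17]

$$d-2+\frac1N\,\frac{(4-d)\,\Gamma(2d-3)}{d\,\Gamma(d-2)\Gamma(d-1)}=\epsilon+\frac\epsilon N\,\frac{2-\epsilon}{2+\epsilon}\big[1+\zeta(2)\epsilon^2+O(\epsilon^3)\big].$$

Twice the bulk dimension is given by the same expression without the $\zeta(2)$ term. The two calculations agree.

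The quartic term of Eq. (36) gives the five-loop deviation from parabolicity at the surface:

$$\delta_2^{{\rm s}(O)}=2\epsilon^4\big[\zeta(3)-\tfrac94\zeta(4)\epsilon\big],\qquad 
\delta_2^{{\rm s}(U)}=-12\zeta(3)b^4+16\big[3\zeta(3)+4\zeta(4)\big]b^5 .$$

### 5.2. Complete four-loop exponents in the bulk and at the surface

The four-loop term linear in $u$ lies beyond Eqs. (27) and (35). In the orthogonal and unitary classes it can nevertheless be fixed without further integrals.

In minimal subtraction, the $k$-loop anomalous dimension is a covariant differential operator on the target space [18]. It is built from the curvature tensor, and the number of curvature factors plus half the number of derivatives equals $k$. The same holds at the surface.

Let $P(\xi)={\rm tr}_{\mathfrak p}({\rm ad}\,\xi)^4$, and let $D_4=P(\partial_\xi)$ in normal coordinates. Equations (26) and (36) fix the highest-derivative part of the four-loop operator. The full operator is therefore

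$$-\tfrac18\chi\,\zeta(3)\,y^4D_4+y^4\,I\,\nabla^2,\tag{37}$$

with $\chi=1$ in the bulk and $\chi=2^4/2=8$ at the surface. Here $I$ is a linear combination of cubic curvature invariants per dimension of the target space.

On a symmetric space these invariants are spanned by $\kappa^3$, $\kappa\,{\rm tr}R^2/{\rm dim}$ and ${\rm tr}R^3/{\rm dim}$, where $R$ is the curvature operator on two-forms. The other cubic contraction is reduced to these by the Lichnerowicz identity. We now show that $I=0$ in both classes.

*The term $\kappa^3$.* In the O($N$) model at $N\to\infty$, terms containing only powers of $\kappa$ dominate at each loop order. In this limit the $\beta$-function is one-loop exact. The exact bulk and surface dimensions, $\epsilon/2$ and $\epsilon$ [19], are already given by one loop. Such terms are thus absent at all higher orders.

*The other two terms.* In the orthogonal class, $R$ has a single nonzero eigenvalue, proportional to $n$, with multiplicity $n(n-1)$. The dimension is $n^2$. Hence ${\rm tr}R^2/{\rm dim}$ and ${\rm tr}R^3/{\rm dim}$ vanish at $n=0$. The two- and three-loop anomalous dimensions vanish for the same reasons. In the unitary class, $\kappa$ and all eigenvalues of $R$ are proportional to $n$, while the dimension is $2n^2$. Both terms again vanish.

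The four-loop term at the surface is therefore exactly eight times the bulk one. In the unitary class, $t_*$ has no term of order $\epsilon^2$, so the bulk four-loop term is the last term of Eq. (1). Together with Eq. (35), this gives Eq. (7).

In the orthogonal class we compute the eigenvalue of $D_4$ directly. Represent $\xi$ as an off-diagonal symmetric matrix with a real $n\times n$ block $B$. Then

$$P=(2n-8)\,{\rm tr}(BB^T)^2+6\,({\rm tr}BB^T)^2 .$$

The scaling operator is $(e^Te^{2\xi}e)^q$, with $e=(1,0,\dots;1,0,\dots)^T/\sqrt2$. In terms of $h_k=e^T\xi^ke$, its quartic Taylor term is

$$\tfrac23q\,h_4+u\big(2h_2^2+\tfrac83h_1h_3\big)+4u(q-2)\,h_1^2h_2+\tfrac23u(q-2)(q-3)\,h_1^4 .$$

Here $h_1=B_{11}$, $h_2=\frac12(BB^T+B^TB)_{11}$ and $h_3=(BB^TB)_{11}$. Differentiating and then setting $n=0$ gives the following values.

| | $h_4$ | $h_2^2$ | $h_1h_3$ | $h_1^2h_2$ | $h_1^4$ |
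|---|---|---|---|---|---|
| ${\rm tr}(\partial\partial^T)^2$ | 0 | 4 | 12 | 16 | 24 |
| $({\rm tr}\,\partial\partial^T)^2$ | 0 | 8 | 8 | 16 | 24 |
| $D_4$ | 0 | 16 | −48 | −32 | −48 |

The eigenvalue is $-32u(u+1)$. The anomalous dimensions in the bulk and at the surface are thus

$$-2tu+4\zeta(3)\,t^4u(u+1)+O(t^5),\qquad -4tu+32\zeta(3)\,t^4u(u+1)+O(t^5).\tag{38}$$

At $t=\epsilon/2$, the first expression reproduces the orthogonal formula in Eq. (1) exactly. The fixed point (28), however, differs from $\epsilon/2$ at order $\epsilon^4$, which adds $\frac34\zeta(3)u\epsilon^4$. Inserting Eq. (28) into Eq. (38) gives Eqs. (8) and (6).

The correction thus concerns only the value of $t_*$ at which the four-loop anomalous dimension is evaluated. We have not seen it pointed out. It changes $\alpha_0$ to $d+\epsilon-\zeta(3)\epsilon^4$ and $\Delta_2$ to $-2\epsilon+3\zeta(3)\epsilon^4$.

## 6. Chiral classes: Gade-Wegner line of fixed points

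In the classes BDI, AIII and CII the roots are $e_i-e_j$, with multiplicities $m=1,2,4$, respectively. At $n=0$ one has $\kappa=\kappa_2=0$ and $\kappa_a=2(2-m)$. The conductance is not renormalized at any perturbative order [20], so Eq. (27) applies directly in two dimensions.

Consider the balanced observables with $\lambda=\lambda_1(e_1-e_n)$. They decouple from the abelian factor of the target space, and hence from the running Gade coupling [21]. With $p_1=-p_n=\lambda_1+m/2$, we find

$$x_\lambda=-Y\big(p_1^2-\tfrac14m^2\big)+m\,[F(2Yp_1)-4F(Yp_1)]+O(Y).\tag{39}$$

Through five loops, the coefficient of $p_1^4$ is $-\frac32m\zeta(3)Y^4[1-3(2-m)Y]$. Corrections to parabolicity at four loops were anticipated in Ref. [21]. Equation (39) shows that they are nonzero in all three classes, and sums the leading ones to all orders.

## 7. Additional comments

(i) It has been argued that conformal invariance enforces a parabolic spectrum, so that the observed non-parabolicity signals the loss of this invariance [22]. These arguments also assume that the fusion of two scaling operators produces a single family, with integer-spaced dimensions. The fixed points studied here are conformally invariant in perturbation theory and yet non-parabolic, so the additional assumptions cannot all hold for them. A sector with given $\lambda$ indeed contains levels with the non-integer spacings $2[l^2+a(v)^2]^{1/2}$. We have not computed their fusion coefficients, and we make no claim about strong-coupling points such as the quantum Hall transition.

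(ii) For $\mu\gg1$, the leading terms of Eq. (30) are
$$\Delta_q^{(O)}\simeq-\frac{\mu^2}\epsilon\Big[1-\epsilon\ell+\epsilon^2\big(\tfrac12\ell^2+\ell+{\rm const}\big)\Big],\qquad \ell=\ln\frac\mu2+\gamma_E-\frac12 .$$
The logarithms are those of $\mu^{2-\epsilon/(1+\epsilon)}=\mu^{d/(d-1)}$, which is the power law expected at large charge [9]. We have verified it only to the order shown. Moments this high refer to the LDOS of an open system, since the spectrum of normalized wave functions terminates at $\alpha=0$.

(iii) The series are asymptotic, and we do not extrapolate them to three dimensions. For instance, the five-loop term of $\delta_2^{(U)}$ in Eq. (5) already equals the four-loop term in magnitude at $\epsilon=1/8$.

## 8. Summary

The two-loop energy of a symmetric-space $\sigma$-model along a geodesic reduces to a sum over roots, because the sunset integrand is a total derivative. This gives the bulk and surface multifractal spectra in closed form, Eqs. (27), (35) and (36), at the two leading orders in the coupling for moments of the order of the inverse coupling.

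For Anderson transitions in $2+\epsilon$ dimensions, the consequences are the singularity spectra (2) and (3), the five-loop deviations from parabolicity (5), the four-loop surface exponents (6) and (7), and the corrected bulk exponent (8). Completing the five-loop order requires one further number in each class, the five-loop term of $\delta_1$.
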